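\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Large solutions for the mass-subcritical NLS]{Large global solutions and scattering for the radial mass-subcritical nonlinear Schr\"odinger equation}
\author{Claude}
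\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat the equation $i\partial_tu+\Delta u=\mu|u|^pu$, $\mu=\pm1$, with large radial data in the critical space $\dot H^{s_c}(\R^d)$, for all $d\ge3$ and $-\frac12<s_c<0$. For both signs, the solution is global if the datum lies in $H^{4s_c/7}$ outside some ball, or satisfies a weak weighted condition. This covers every radial datum in the critical Lebesgue space $L^{dp/2}$. For compactly supported data, the critical norm grows more slowly than $|t|^{1/3}$, and in the defocusing case the solution scatters in $\dot H^{s_c}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the initial value problem
\begin{equation}\label{NLS}
\left\{\begin{aligned}
&i\partial_tu+\Delta u=\mu|u|^pu,\qquad (t,x)\in\R\times\R^d,\\
&u(0,x)=u_0(x),
\end{aligned}\right.
\end{equation}
which is defocusing for $\mu=1$ and focusing for $\mu=-1$. The symmetry
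$u(t,x)\mapsto\lambda^{2/p}u(\lambda^2t,\lambda x)$ preserves the norm of $\dot H^{s_c}(\R^d)$, where
$$
s_c=\frac d2-\frac2p .
$$
We take $p<\frac4d$, so that $s_c<0$. Then the conservation of the mass $\int|u|^2dx$ makes every $L^2$ solution global \cite{Ts87}. A datum in $\dot H^{s_c}$, however, usually has infinite mass and energy.

Without symmetry, \eqref{NLS} is ill-posed below $L^2$, see \cite{CCT}. For radial data, Hidano \cite{Hi} proved small data global existence in $\dot H^{s_c}$ when
\begin{equation}\label{range}
d\ge3,\qquad \frac4{d+1}<p<\frac4d,\qquad\text{that is,}\qquad -\frac12<s_c<0;
\end{equation}
see also Guo and Wang \cite{GW}. For $d\ge3$, this is the range in which the critical local theory is known. Killip, Masaki, Murphy and Visan \cite{KMMV} showed that a radial defocusing solution is global and scatters \emph{provided that} it stays bounded in $\dot H^{s_c}$. Their result covers \eqref{range} for $d\ge9$, and a part of it for $3\le d\le8$.

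For data of finite mass, defocusing scattering is known under weighted assumptions, see Tsutsumi and Yajima \cite{TY}, Tsutsumi \cite{Ts85}, and Shen and Wu \cite{SW1}. Shen and Wu \cite{SW2} also proved global existence for the radial defocusing quadratic equation on $\R^3$ in the critical weighted space. For the radial defocusing cubic equation on $\R^3$, where $s_c=\frac12$, scattering in the critical space was recently proved by Chen, Shen, Su, Wu and Zhao \cite{CSSWZ}.

The work closest to ours is that of Beceanu, Deng, Soffer and Wu \cite{BDSW}. They took $d\ge4$, $\mu=\pm1$, and $p$ sufficiently close to $\frac4d$. For radial, compactly supported $u_0\in\dot H^{s_c}$, they proved that the solution is global, is bounded in $\dot H^{s_c}+L^2$, and obeys $\|u(t)\|_{\dot H^{s_c}}\lesssim1+|t|$. They left scattering open.

We improve their theorem in four respects: the range of $d$ and $p$, the class of data, the growth rate, and the asymptotic behavior. Solutions are understood in the sense of Section \ref{sec:local}. Put
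$$
\gamma_0=\min\Big\{\frac12,\,1-\frac p2\Big\}.
$$
Under \eqref{range}, $\gamma_0=\frac12$ if $d\ge4$, and $\gamma_0>\frac13$ if $d=3$.

\begin{thm}\label{thm:1}
Assume \eqref{range} and $\mu=\pm1$. Suppose that $u_0\in\dot H^{s_c}(\R^d)$ can be written as $u_0=f+g$, where $f,g$ are radial and
\begin{align*}
\jb{x}^af&\in H^{s_c}(\R^d)&&\text{for some } a>\frac{|s_c|}{1+\gamma_0+|s_c|},\\
g&\in H^{s}(\R^d)&&\text{for some } s>\frac{1+\gamma_0}{2+\gamma_0}\,s_c .
\end{align*}
Then \eqref{NLS} has a unique global solution $u\in C(\R;\dot H^{s_c}(\R^d))$.
\end{thm}

The values $a=\frac34|s_c|$ and $s=\frac47s_c$ are always allowed. For $d\ge4$, any $s>\frac35s_c$ is allowed. The part $g$ may have infinite mass, and no weight is imposed on it.

\begin{cor}\label{cor:1}
Assume \eqref{range} and $\mu=\pm1$. The solution is global for every radial $u_0$ in each of the following classes:
\begin{enumerate}
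\item[(a)] $u_0\in\dot H^{s_c}$, and $u_0$ agrees outside some ball with a radial element of $H^{4s_c/7}$ (for instance, $u_0$ has compact support);
\item[(b)] the critical Lebesgue space, $u_0\in L^{dp/2}$;
\item[(c)] the critical weighted space, $|x|^{|s_c|}u_0\in L^2$.
\end{enumerate}
\end{cor}

The second theorem describes the long time behavior. Its weighted hypotheses hold whenever $u_0$ has compact support.

\begin{thm}\label{thm:2}
Assume \eqref{range}. Let $u_0\in\dot H^{s_c}(\R^d)$ be radial, with $xu_0\in\dot H^{s_c}(\R^d)$.
\begin{enumerate}
\item[(i)] For $\mu=\pm1$, the global solution belongs to $L^\infty(\R;\dot H^{s_c}+L^2)$, and
$$
\|u(t)\|_{\dot H^{s_c}}\lesssim_{u_0}(1+|t|)^{\frac{2|s_c|}{d\min\{p,1\}}}.
$$
The exponent is less than $\frac13$.
\item[(ii)] If $\mu=1$ and also $|x|^2u_0\in\dot H^{s_c}$, then $u\in L^\infty(\R;\dot H^{s_c})$, and there exist $u_\pm\in\dot H^{s_c}$ such that
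$$
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{\dot H^{s_c}}=0 .
$$
\end{enumerate}
\end{thm}

\begin{remark}
(1) For compactly supported radial data, we thus obtain global existence for both signs, and defocusing scattering, throughout \eqref{range}. Part (ii) is false for $\mu=-1$, because of the ground state.

(2) Theorem \ref{thm:1} falls short of global existence for \emph{every} radial datum in $\dot H^{s_c}$, and we do not claim that the thresholds for $a$ and $s$ are sharp. They come from the term in the mass increment that is linear in the high frequencies, see \eqref{linear-term}. The corresponding term in \cite{CSSWZ} is controlled by using that the nonlinearity is a polynomial, which is not the case here. We also do not treat $d=2$.
\end{remark}

\textbf{Sketch of the proof:}

In step 1, we study a function $z$ such that $z$ and $(x+2it\nabla)z$ are bounded in $\dot H^{s_c}$. Its mass in $|x|\lesssim\lambda t$ is $O(\lambda^{2|s_c|})$, and it is pointwise small outside this cone. Hence its exterior part $z_\lambda$ solves the equation up to an error in $L^1_tL^2_x$. We subtract $z_\lambda$ from $u$. Subtracting a rough background in order to recover a conservation law goes back to Bourgain \cite{Bo}, and was used for infinite mass data in \cite{VV,BDSW}.

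In step 2, we show that the mass of the low frequencies of $u-z_\lambda$ is almost conserved. This is the $I$-method of \cite{CKSTT}, applied to the mass. Following the idea of Dodson \cite{Do} for the radial cubic equation, we estimate the high frequencies on the whole time interval at once. This is possible because, for a radial $w\in L^\infty_tL^2_x$, the potential $|w|^p$ is a small perturbation at high frequency. Theorem \ref{thm:1} follows.

In step 3, we turn to localized data. We prove that $u-z_\lambda$ has bounded mass and, when $\mu=1$, a bounded modified pseudo-conformal energy, in the spirit of \cite{TY,SW1}. The resulting decay gives scattering because \eqref{range} lies above the Strauss exponent.

\section{Preliminary}

\subsection{Notation}

We assume \eqref{range} throughout, so $p>1$ if $d=3$ and $p<1$ if $d\ge4$. We set
$$
\sigma=-s_c,\quad \beta=\frac{(d-1)p}2,\quad F(u)=\mu|u|^pu,\quad \LL=i\partial_t+\Delta,\quad J=x+2it\nabla .
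$$
We shall often use
\begin{equation}\label{num}
p\sigma=2-\frac{dp}2,\qquad \max\{\sigma,p\sigma\}<\gamma_0,\qquad (1+p)\sigma<1<\beta .
\end{equation}
Indeed, $\beta>1$ is equivalent to $p\sigma<1-\frac p2$, and holds since $\frac4{d+1}\ge\frac2{d-1}$. The other inequalities follow from this if $p>1$, and from $\sigma<\frac12$ if $p<1$.

Let $B_\rho=\{|x|<\rho\}$ and $\Omega_\rho=B_{2\rho}\setminus B_\rho$. Fix a smooth radial function $0\le\chi\le1$, equal to $1$ on $B_1$ and supported in $B_2$, and write $\chi_{\le\rho}=\chi(\cdot/\rho)$. The multiplier $P_{\le M}$ has symbol $\chi_{\le M}$, while $P_{>M}=1-P_{\le M}$ and $P_M=P_{\le M}-P_{\le M/2}$. We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$.

A vector field of the form $h(|x|)x/|x|$ is also called radial. Unless the contrary is stated, all functions and vector fields are radial in $x$. If $|G|\lesssim g_1+g_2$, then splitting $G$ in proportion gives radial pieces $G=G_1+G_2$ with $|G_j|\lesssim g_j$. We do this without further comment.

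\subsection{Some basic lemmas}

Strauss's radial inequality \cite{St}, applied to $|h|$, reads
\begin{equation}\label{strauss}
|x|^{d-1}|h(x)|^2\lesssim\|h\|_2\|\nabla h\|_2 .
\end{equation}
Together with Bernstein's inequality, it gives
\begin{equation}\label{strauss2}
|h(x)|\lesssim M^{\frac d2}\jb{Mx}^{-\frac{d-1}2}\|h\|_2\qquad\text{if }\operatorname{supp}\hat h\subset \overline{B_{2M}} .
\end{equation}

\begin{lem}\label{lem:mult}
No symmetry is assumed here. Let $\|h\|_{H^{-\sigma}_M}=\|(M^2-\Delta)^{-\sigma/2}h\|_2$. Then
$$
\|\phi h\|_{H^{-\sigma}_M}\lesssim\big(\|\phi\|_\infty+M^{-1}\|\nabla\phi\|_\infty\big)\|h\|_{H^{-\sigma}_M}.
$$
If $\phi\in C_c^\infty$, then $\|\phi(\cdot/\rho)h\|_{\dot H^{-\sigma}}\lesssim_\phi\|h\|_{\dot H^{-\sigma}}$ uniformly in $\rho>0$.
\end{lem}

\begin{proof}
With $0$ or $1$ in place of $-\sigma$, both bounds follow from the product rule and Hardy's inequality. Now interpolate and take adjoints.
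\end{proof}

\subsection{Linear Schr\"odinger operator}

We start from the local smoothing estimate \cite{KPV}
\begin{equation}\label{LS}
\|e^{it\Delta}h\|_{L^2(\R\times B_\rho)}\lesssim\rho^{\frac12}\|h\|_{\dot H^{-1/2}} .
\end{equation}
Call a triple $(q,r,s)$ \emph{admissible} if
$$
2\le q,r<\infty,\qquad \frac12-\frac1q-\frac1r<s<\frac d2-\frac2q .
$$
Its weight exponent is $\alpha=\frac d2-\frac dr-\frac2q-s$, and we set
$$
\|u\|_{S^s_{q,r}(I)}=\big\||x|^\alpha u\big\|_{L^q_tL^r_x(I\times\R^d)} .
$$
Since $d\ge3$, a usual Strichartz pair $(q,r)$ with $q<\infty$ gives an admissible triple with $s=\alpha=0$. Estimates of the type (a) below appear in \cite{Hi,KMMV}. We include a proof because we need vector fields and the case $q=2$.

\begin{lem}\label{lem:str}
Let $(q,r,s)$ be admissible.
\begin{enumerate}
\item[(a)] $\|e^{it\Delta}h\|_{S^s_{q,r}(\R)}\lesssim\|h\|_{\dot H^s}$.
\item[(b)] If $\operatorname{supp}\hat h\subset\overline{B_{2M}}$, then $\||x|^\alpha h\|_r\lesssim M^{s+\frac2q}\|h\|_2$.
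\item[(c)] If $|I|\le T$, then $\|e^{it\Delta}h\|_{L^2(I\times B_\rho)}\lesssim T^{\frac12}(\rho/T)^\sigma\|h\|_{\dot H^{-\sigma}}$.
\end{enumerate}
\end{lem}

\begin{proof}
Admissibility means that
\begin{equation}\label{adm}
\alpha+\frac dr>0,\qquad \alpha+\frac1q-(d-1)\Big(\frac12-\frac1r\Big)<0 .
\end{equation}
Let $u=e^{it\Delta}P_1h$ with $\|P_1h\|_2=1$. By \eqref{LS} and unitarity, $\|u\|_{L^q_tH^d(B_{2\rho})}\lesssim\rho^{1/q}$ for $\rho\ge1$. For such $\rho$, the Sobolev inequality in the variable $|x|$ gives
$$
\|u\|_{L^r(\Omega_\rho)}\lesssim\rho^{-(d-1)(\frac12-\frac1r)}\|u\|_{H^1(\Omega_\rho)} .
$$
For $\rho\le1$ we have $\|u\|_{L^r(\Omega_\rho)}\lesssim\rho^{d/r}\|u\|_{H^d(B_2)}$. By \eqref{adm} and scaling, there is $c>0$ such that
$$
\big\||x|^\alpha e^{it\Delta}P_Mh\big\|_{L^q_tL^r_x(\R\times\Omega_\rho)}\lesssim\min\{M\rho,(M\rho)^{-1}\}^cM^s\|P_Mh\|_2 .
$$
Since $q,r\ge2$, the full norm is at most the $\ell^2$ sum over dyadic $\rho$. Schur's test now gives (a).

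For (b), scale to $M=1$, bound the norm on $\Omega_\rho$ by \eqref{strauss2} and interpolation with $L^2$, and sum using \eqref{adm}. For (c), use unitarity at frequencies below $\rho/T$, and \eqref{LS} above.
\end{proof}

If $(q,r,-s)$ is admissible with weight exponent $\alpha$, and $q>2$, we consider the dual norm $\||x|^{-\alpha}G\|_{L^{q'}_tL^{r'}_x}$. Only finitely many such triples occur in the paper. Let $\NN^s(I)$ be the sum of the corresponding spaces and $L^1_t\dot H^s_x$, and fix $m\in(1,2)$ larger than all of the exponents $q'$. For $u\in C(I;\dot H^s)$, define
$$
\|u\|_{X^s(I)}=\sup_{t\in I}\|u(t)\|_{\dot H^s}+\sup_{t_0<\dots<t_n}\Big(\sum_j\big\|e^{-it_{j+1}\Delta}u(t_{j+1})-e^{-it_j\Delta}u(t_j)\big\|_{\dot H^s}^m\Big)^{\frac1m}.
$$
A Fourier multiplier whose symbol is bounded by $A|\xi|^{s'-s}$ maps $X^{s'}$ into $X^s$ with norm at most $A$.

\begin{lem}\label{lem:X}
We have $\|u\|_{X^s(I)}\lesssim\|u(t_0)\|_{\dot H^s}+\|\LL u\|_{\NN^s(I)}$ for $t_0\in I$. Moreover,
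\begin{equation}\label{transfer}
\|u\|_{S^s_{q,r}(I)}\lesssim\|u\|_{X^s(I)},\qquad
\|u\|_{L^2(I\times B_\rho)}\lesssim T^{\frac12}(\rho/T)^\sigma\|u\|_{X^{-\sigma}(I)}
\end{equation}
for admissible $(q,r,s)$ and $|I|\le T$.
\end{lem}

\begin{proof}
For the first bound, apply the dual of Lemma \ref{lem:str}(a) on each $[t_j,t_{j+1}]$ and use $q'<m$. For \eqref{transfer}, we use the embedding $V^m\subset U^2$ for continuous functions, see \cite[Section 2]{HHK}. It implies that any bound for free solutions in $L^q_t$ with values in a Banach space, $q\ge2$, extends to $X^s$.
\end{proof}

The same proof shows that, when $\LL u\in\NN^s$, the norm $\|u\|_{X^s([t_0,t])}$ is continuous in $t$, and $e^{-it\Delta}u(t)$ has limits in $\dot H^s$ at the ends of $I$.

We need two kinds of product estimates. By \eqref{num} we can choose $q_0$ with
$$
\max\Big\{\frac12+\sigma,\frac1{p+1}\Big\}<\frac2{q_0}<\min\Big\{1,\frac{3/2+\sigma}{p+1}\Big\}.
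$$
Then $0<\frac{2p}{q_0}<1$, so we can choose $q_1$ with
$$
\max\Big\{\frac12,1-\frac{2p}{q_0}\Big\}<\frac2{q_1}<\min\Big\{1,\frac32-\frac{2p}{q_0}\Big\}.
$$
Put $S=S^{-\sigma}_{q_0,q_0}$ and $S_0=S^0_{q_1,q_1}$. Both triples are admissible.

\begin{lem}\label{lem:prod}
We have
\begin{equation}\label{crit}
\big\||w|^ph\big\|_{\NN^{-\sigma}}\lesssim\|w\|_S^p\|h\|_S,\qquad \big\||w|^ph\big\|_{\NN^0}\lesssim\|w\|_S^p\|h\|_{S_0}.
\end{equation}
Moreover, let $-\gamma_0<s<\gamma_0-p\sigma$. There is an admissible triple $(2,r,s)$ such that, with $Y^s=S^s_{2,r}$ and $0<\varepsilon<1$,
\begin{align}
\int_I\!\int|w|^p|h||\phi|\,dxdt&\lesssim\|w\|_{L^\infty_tL^2_x}^p\|h\|_{Y^s(I)}\|\phi\|_{X^{-s-p\sigma}(I)},\label{sub1}\\
\big\||w|^ph\big\|_{\NN^{s+p\sigma-\varepsilon}(I)}&\lesssim|I|^{\frac\varepsilon2}\|w\|_{L^\infty_tL^2_x}^p\|h\|_{Y^s(I)}.\label{sub2}
\end{align}
\end{lem}

\begin{proof}
For $(q,s)=(q_0,-\sigma)$ or $(q_1,0)$, define $\tilde q$ by $\frac1{\tilde q}+\frac1q+\frac p{q_0}=1$. Then $\frac12+s<\frac2{\tilde q}<1$, so $(\tilde q,\tilde q,-s)$ is admissible. The weight exponents of $|w|^p$, $h$ and the test function add up to zero. Thus \eqref{crit} is H\"older's inequality.

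Next let $\tilde s=-s-p\sigma$. Then $s,\tilde s\in(-\gamma_0,\frac12)$, and by \eqref{num},
$$
\max\{0,-s\}+\max\{0,-\tilde s\}\le\max\{-s,-\tilde s,p\sigma\}<1-\frac p2 .
$$
So there are $r,\tilde r\in[2,\infty)$ with $\frac1r>-s$, $\frac1{\tilde r}>-\tilde s$ and $\frac1r+\frac1{\tilde r}=1-\frac p2$. The triples $(2,r,s)$ and $(2,\tilde r,\tilde s)$ are admissible, and their weight exponents add up to $\frac{dp}2-2+p\sigma=0$. H\"older's inequality and \eqref{transfer} give \eqref{sub1}. The triple $(\frac2{1-\varepsilon},\tilde r,\tilde s+\varepsilon)$ is admissible and has the same weight as $(2,\tilde r,\tilde s)$. H\"older's inequality in time then gives \eqref{sub2}.
\end{proof}

\section{Linear estimates on localized functions}

The following fixed time bounds are our substitute for compact support.

\begin{lem}\label{lem:far}
Let $t,b>0$ and $\rho_0=\max\{bt,b^{-1}\}$. Let $h$ be a scalar function with
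$$
\|h\|_{\dot H^{-\sigma}}+(bt)^{-1}\|(x+2it\nabla)h\|_{\dot H^{-\sigma}}\le A .
$$
Then, for $\rho\ge\rho_0$ and $|x|\ge\rho_0$,
$$
\|h\|_{L^2(B_\rho)}\lesssim A\Big(\frac\rho t\Big)^\sigma,\qquad |h(x)|\lesssim A\,b^{\frac12}|x|^{-\frac{d-1}2}\Big(\frac{|x|}t\Big)^\sigma .
$$
\end{lem}

\begin{proof}
Let $M=\rho/t$, so that $M\ge b\ge\rho^{-1}$. Put $\tilde h=\chi_{\le\rho}e^{-i|x|^2/4t}h$. Then
$$
\nabla\tilde h=e^{-i|x|^2/4t}\big((2it)^{-1}\chi_{\le\rho}Jh+(\nabla\chi_{\le\rho})h\big).
$$
By Lemma \ref{lem:mult},
$$
\big\|(M+|\xi|)^{-\sigma}(b+|\xi|)\,\widehat{\tilde h}\big\|_2\lesssim Ab .
$$
Since $M+|\xi|\le M(1+|\xi|/b)$, we obtain $\|\tilde h\|_2\lesssim AM^\sigma$ and $\|P_K\tilde h\|_2\lesssim AM^\sigma(1+K/b)^{\sigma-1}$. As $\sigma<\frac12$, \eqref{strauss2} gives
$$
|x|^{\frac{d-1}2}|\tilde h(x)|\lesssim AM^\sigma\sum_{K\in2^{\mathbb Z}}K^{\frac12}(1+K/b)^{\sigma-1}\lesssim AM^\sigma b^{\frac12}.
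$$
Take $\rho=|x|$ to finish the proof.
\end{proof}

For $\lambda,t>0$ and a function $z(t,x)$, we define the exterior part of $z$ by
\begin{equation}\label{ext}
z_\lambda=(1-\psi)z,\qquad \psi(t,x)=\chi\Big(\frac x{\lambda t}\Big).
\end{equation}

\begin{lem}\label{lem:cut}
We have $\LL z_\lambda=(1-\psi)\LL z+e_\lambda$, where $e_\lambda=\frac it\nabla\psi\cdot Jz-(\Delta\psi)z$. On $I\subset[\frac T2,T]$,
$$
\|e_\lambda\|_{L^1_tL^2_x}\lesssim\lambda^\sigma\Big(\frac{\|Jz\|_{X^{-\sigma}}}{\lambda T}+\frac{\|z\|_{X^{-\sigma}}}{\lambda^2T}\Big).
$$
\end{lem}

\begin{proof}
The identity follows from $\partial_t\psi=-\frac xt\cdot\nabla\psi$. For the bound, use the Cauchy--Schwarz inequality in time and \eqref{transfer} with $\rho=2\lambda T$.
\end{proof}

\section{Nonlinear flow estimates on localized initial data}

\subsection{Local theory}\label{sec:local}

A \emph{solution} on $I$ is a radial $u\in C(I;\dot H^{-\sigma})$ that lies in $S$ on compact subintervals and satisfies Duhamel's formula. By Lemma \ref{lem:X} and \eqref{crit}, the contraction argument of \cite{Hi,KMMV} applies and gives the following.

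There is $\delta_0>0$, which may be taken as small as we like, with this property: if $\|e^{i(t-t_0)\Delta}u(t_0)\|_{S(I)}\le\delta_0$, then the Picard iterates have $S(I)$ norm at most $2\delta_0$ and converge in $S(I)$. Each radial datum has a unique maximal solution, which depends continuously on the datum and lies in $X^{-\sigma}$ on compact intervals. If its forward lifespan $T^*$ is finite, then $\|u\|_{S([t_0,T^*))}=\infty$ for all $t_0<T^*$. Finally, there is $\delta_1>0$ such that data of norm at most $\delta_1$ give global solutions with $X^{-\sigma}(\R)$ norm $O(\delta_1)$.

\begin{lem}\label{lem:linear}
Let $I=[t_0,t_1]$. Let $\AAA(t,x)$ be real-linear maps that preserve the radial class, with $|\AAA|\lesssim|w|^p$ for some $w\in S(I)$. Suppose that $h\in S(I)\cap C(I;H^{-\sigma})$ solves
$$
\LL h=\AAA h+E,\qquad h(t_0)=g_1+g_2 .
$$
Then $h=h_1+h_2$, where
$$
\|h_1\|_{X^0(I)}\le C\big(\|g_1\|_2+\|E\|_{L^1_tL^2_x}\big),\qquad \|h_2\|_{X^{-\sigma}(I)}\le C\|g_2\|_{\dot H^{-\sigma}},
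$$
whenever the right-hand sides are finite. Here $C$ depends only on a bound for $\|w\|_{S(I)}$.
\end{lem}

\begin{proof}
Divide $I$ into intervals on which $\|w\|_S$ is small. On each of them, by \eqref{crit}, the map $h\mapsto\int e^{i(t-t')\Delta}\AAA h\,dt'$ is a contraction on $S_0$ and on $S$, hence also on $S_0+S$. Solve for $h_1$ in $S_0$ with the data $(g_1,E)$, and for $h_2$ in $S$ with the data $(g_2,0)$. Uniqueness in $S_0+S$ gives $h=h_1+h_2$.
\end{proof}

\subsection{Propagation of the weights}

Besides $J$, we use the generator of the pseudo-conformal transformations,
$$
\KK=J\cdot J+4t^2\LL=|x|^2+2idt+4it\,(x\cdot\nabla+t\partial_t).
$$

\begin{lem}\label{lem:weights}
Let $u$ be a solution with $xu_0\in\dot H^{-\sigma}$.
\begin{enumerate}
\item[(a)] $Ju\in X^{-\sigma}(I)$ for each compact interval $I$ in the lifespan. If $\|u_0\|_{\dot H^{-\sigma}}\le\delta_1$, then $\|Ju\|_{X^{-\sigma}(\R)}\lesssim\|xu_0\|_{\dot H^{-\sigma}}$.
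\item[(b)] If also $|x|^2u_0\in\dot H^{-\sigma}$, then $\KK u\in X^{-\sigma}([0,t_1])$ for some $t_1>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Conjugation by $e^{it\Delta}$ turns $J$ into $x$, and $\KK$ into $|x|^2+4it^2\partial_t$. Let $h$ be given by Duhamel's formula, with datum $u_0$ and source $G\in\NN^{-\sigma}$. Testing against Schwartz functions, we find the following.
\begin{itemize}
\item If $JG\in\NN^{-\sigma}$, then $Jh$ is given by Duhamel's formula with datum $xu_0$ and source $JG$.
\item If $\KK G\in\NN^{-\sigma}$, then $\KK h$ is given by Duhamel's formula with datum $|x|^2u_0$ and source $(\KK+8it)G$.
\end{itemize}
For the second statement, let $\tilde G=e^{-it\Delta}G$. The function $t^2\tilde G$ is weakly absolutely continuous. It vanishes at $t=0$, because $\tilde G$ is weakly integrable. Therefore
$$
4t^2\tilde G(t)=-i\int_0^t(4it'^2\partial_{t'}+8it')\tilde G\,dt',
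$$
which is the identity required.

Let $F'(h)$ be the real differential of $F$. We have $F'(h)[ih]=iF(h)$ and $F'(h)[h]=(p+1)F(h)$. So the chain rule for weak derivatives gives
\begin{equation}\label{chain}
-iJF(h)=F'(h)[-iJh],\qquad -i\KK F(h)=F'(h)[-i\KK h]-2dp\,tF(h),
\end{equation}
provided that $h$ and $Jh$, respectively $h$ and $\KK h$, are in $S$. Here all terms are locally integrable, and for $t>0$ the field $t(x\cdot\nabla+t\partial_t)$ is a coordinate derivative in the variables $(-1/t,x/t)$.

By \eqref{crit}, the Picard iterates $u_n$ on $[0,t_1]$ satisfy
\begin{align*}
\|Ju_{n+1}\|_S&\lesssim\|xu_0\|_{\dot H^{-\sigma}}+\delta_0^p\|Ju_n\|_S,\\
\|\KK u_{n+1}\|_S&\lesssim\||x|^2u_0\|_{\dot H^{-\sigma}}+\delta_0^p\|\KK u_n\|_S+t_1 .
\end{align*}
These sequences are bounded, so $Ju,\KK u\in S$ by weak compactness. Duhamel's formula then puts them in $X^{-\sigma}$. For small data, the argument for $J$ works on all of $\R$. In general, we repeat it on finitely many subintervals of $I$.
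\end{proof}

\section{The proof of Theorem \ref{thm:1}}

\subsection{Almost conservation of the mass}

In the next proposition, the frequency cutoff has been scaled to $1$. A function of mass $\lambda^{2\sigma}$ evolves on the time scale $\lambda^{-2}$. We control the solution for the much longer time $\lambda^{-\kappa}$.

\begin{prop}\label{prop:main}
Let $4<\kappa<4+2\gamma_0$ and $A\ge1$. Let $\lambda>0$ be sufficiently small, $T=\lambda^{-\kappa}$ and $I=[\frac T2,T)$. Suppose that $u$ and $z$ are solutions on $I$ such that
$$
\|z\|_{X^{-\sigma}(I)}+(\lambda T)^{-1}\|Jz\|_{X^{-\sigma}(I)}\le A,\qquad \big\|(u-z)(\tfrac T2)\big\|_{H^{-\sigma}}\le A\lambda^\sigma .
$$
Then $\|u\|_{S(I)}<\infty$.
\end{prop}

\begin{proof}
With $z_\lambda$ as in \eqref{ext}, set
$$
y=u-z_\lambda,\qquad w=P_{\le1}^2y,\qquad v=y-w .
$$
Thus $w$ has frequencies $|\xi|\le2$, and $v$ has frequencies $|\xi|\ge1$. Lemma \ref{lem:far} applies to $z(t)$ with $b=\lambda$ and $\rho_0=\lambda t$. In particular, $\|y(\frac T2)\|_{H^{-\sigma}}\lesssim\lambda^\sigma$. By Lemma \ref{lem:cut},
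\begin{equation}\label{eq:y}
\begin{gathered}
\LL y=F(y)+G-e_\lambda,\qquad G=F(u)-F(y)-(1-\psi)F(z),\\
\|e_\lambda\|_{L^1_tL^2_x}\lesssim\lambda^\sigma .
\end{gathered}
\end{equation}
On each $I'=[\frac T2,t']\subset I$ we have $\LL y\in\NN^{-\sigma}+\NN^0$. Hence $w\in X^s(I')$ for $0\le s<\frac32$, and $v\in X^{-\sigma}(I')$.

Let $\eta=C_1\lambda^\sigma$, with $C_1$ large. We assume that
\begin{equation}\label{boot}
\|P_{\le1}y\|_{L^\infty_tL^2_x(I'\times\R^d)}+\|v\|_{X^{-\sigma}(I')}\le\eta,
\end{equation}
and we shall prove the same bound with $\eta/2$. All norms below are taken on $I'$. Implicit constants may depend on $A$, but not on $C_1$, $\lambda$ or $t'$. The symbol $o(\cdot)$ refers to $\lambda\to0$ with $C_1$ fixed, uniformly in $t'$.

\medskip
\textbf{The exterior terms.} The function $G$ is supported in $|x|\ge\lambda t$, where $|G|\lesssim|z|^{p+1}+|z||y|^p$. Comparing $|z|$ with $|y|$ if $p<1$, and with $|v|$ if $p>1$, we write $G=G_1+G_2$ with
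$$
|G_1|\lesssim|z|^p\big(|z|+|w|+|v|\big)+\mathbf 1_{p>1}|z||w|^p,\qquad |G_2|\lesssim\mathbf 1_{p>1}|v|^{p+1}.
$$
Consider the region $2^j\lambda t\le|x|<2^{j+1}\lambda t$, $j\ge0$. Since $\frac p2+p\sigma=2-\beta$, Lemma \ref{lem:far} gives there
$$
|z|^p\lesssim T^{-1}(\lambda^2T)^{1-\beta}2^{-j(\beta-p\sigma)} .
$$
By \eqref{transfer} and \eqref{boot}, the $L^2_{t,x}$ norm of $|z|+|w|+|v|$ on this region is $O(T^{\frac12}2^{j\sigma}\eta)$. As $\beta>1>(1+p)\sigma$, we can sum over $j$. So the first term in $G_1$ has $L^1_tL^2_x$ norm $O((\lambda^2T)^{1-\beta}\eta)=o(\lambda^\sigma)$.

If $p>1$, then $d=3$. In $|x|\ge\lambda t$ we have $|z|\lesssim\lambda^{\sigma-\frac12}T^{-1}$ and, by \eqref{strauss2}, $|w|\lesssim\eta/(\lambda T)$. So the second term in $G_1$ has $L^1_tL^2_x$ norm at most a constant times
$$
\lambda^{\sigma-\frac12}\Big(\frac\eta{\lambda T}\Big)^{p-1}\eta=C_1^{p-1}(\lambda^{\frac52}T)^{1-p}\eta=o(\lambda^\sigma).
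$$
Therefore $E=G_1-e_\lambda$ satisfies $\|E\|_{L^1_tL^2_x}\lesssim\lambda^\sigma$, and
\begin{equation}\label{eq:y2}
\LL y=F(w)+F_1+F_2+E,\qquad |F_1|\lesssim|w|^p|v|,\quad|F_2|\lesssim|v|^{p+1}.
\end{equation}

\medskip
\textbf{Long time estimates on $\nabla w$ and $v$.} Fix $\gamma$ with $\frac\kappa2-2<\gamma<\gamma_0$, and let $s_1=\gamma-p\sigma$. Since $2+s_1+p\sigma>\frac\kappa2$, we can choose $\nu\in(0,1)$ and then $\varepsilon>0$ such that
\begin{equation}\label{param}
\frac{\kappa\varepsilon}2<\min\Big\{\nu p\sigma,\ (1-\nu)(2+s_1)+p\sigma-\frac\kappa2\Big\}.
\end{equation}
In particular $\varepsilon<p\sigma$. Put
$$
\Lambda=\lambda^{1-\nu},\qquad \RR=\|\nabla w\|_{Y^{s_1}}<\infty .
$$
Let $\DD$ denote the Duhamel integral starting from $\frac T2$. We use \eqref{sub2} with $s=s_1$ and with $s=-\sigma$, and also \eqref{crit}, to get
\begin{align*}
\|\DD\nabla F(w)\|_{X^{s_1+p\sigma-\varepsilon}}&\lesssim T^{\frac\varepsilon2}\eta^p\RR,&
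\|\DD F_1\|_{X^{-\sigma+p\sigma-\varepsilon}}&\lesssim T^{\frac\varepsilon2}\eta^{p+1},\\
\|\DD F_2\|_{X^{-\sigma}}&\lesssim\eta^{p+1},&
\|\DD E\|_{X^0}&\lesssim\lambda^\sigma .
\end{align*}
Apply $1-P_{\le1}^2$ to \eqref{eq:y2}, writing $F(w)=\Delta^{-1}\nabla\cdot\nabla F(w)$. Since this multiplier is supported in $|\xi|\ge1$, we obtain
\begin{equation}\label{est:v}
\|v\|_{X^{-\sigma}}\lesssim\lambda^\sigma+T^{\frac\varepsilon2}\eta^p(\eta+\RR).
\end{equation}

Next apply $P_{>\Lambda}P_{\le1}^2\nabla$ to \eqref{eq:y2}. This multiplier maps $X^{s'}$ into $X^{s_1}$, uniformly in $\Lambda$, whenever $s'\le s_1+1$. This handles the datum, $F_1$, $F_2$ and $E$. On $\DD\nabla F(w)$, the restriction $|\xi|\ge\Lambda$ costs a factor $\Lambda^{\varepsilon-p\sigma}\le\Lambda^{-p\sigma}$. Hence
$$
\|P_{>\Lambda}\nabla w\|_{X^{s_1}}\lesssim\lambda^\sigma+T^{\frac\varepsilon2}\eta^{p+1}+T^{\frac\varepsilon2}\Lambda^{-p\sigma}\eta^p\RR .
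$$
For the remaining frequencies, Lemma \ref{lem:str}(b) gives
$$
\|P_{\le\Lambda}\nabla w\|_{Y^{s_1}}\lesssim T^{\frac12}\Lambda^{2+s_1}\eta .
$$
By \eqref{param}, $T^{\frac\varepsilon2}\Lambda^{-p\sigma}\eta^p=C_1^p\lambda^{\nu p\sigma-\kappa\varepsilon/2}=o(1)$. So we may absorb $\RR$, and we find $\RR\lesssim\eta(1+T^{\frac12}\Lambda^{2+s_1})$. Using \eqref{param} again, and then \eqref{est:v}, we conclude that
\begin{equation}\label{est:R}
T^{\frac\varepsilon2}\eta^p\RR=o(\lambda^\sigma),\qquad \|v\|_{X^{-\sigma}}\lesssim\lambda^\sigma .
\end{equation}

\medskip
\textbf{The mass increment.} By \eqref{eq:y},
\begin{equation}\label{mass}
\|P_{\le1}y(t)\|_2^2=\|P_{\le1}y(\tfrac T2)\|_2^2+2\im\int_{T/2}^t\int\big(F(y)+G_2+E\big)\bar w\,dxdt' .
\end{equation}
This is justified by approximating the source in $\NN^{-\sigma}+\NN^0$, since $w\in X^\sigma\cap X^0$. The term with $E$ is $O(\lambda^\sigma\eta)$. For the main term we have the pointwise identity
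$$
\im\big(F(y)\bar w\big)=-\im\big(F(w)\bar v\big)+\mu\big(|y|^p-|w|^p\big)\im(v\bar w).
$$
Separating the cases $|v|\le|w|$ and $|v|>|w|$, we see that the last term, and also $G_2\bar w$, is bounded by a constant times
$$
|w|^p|v|^2+\mathbf 1_{p>1}|w||v|^{p+1}.
$$

By \eqref{strauss2}, $|w|\lesssim\eta\jb x^{-\frac{d-1}2}$. Also $\|v\|_{X^s}\le\eta$ for $s\le-\sigma$. Take the triple $(2,2,s)$ with $s$ slightly above $-\frac12$. Since $\beta>1$, its weight satisfies $\jb x^{-\beta}\le|x|^{2\alpha}$, and so
$$
\iint|w|^p|v|^2\lesssim\eta^{p+2}.
$$
If $p>1$, take the triple $(p+1,p+1,s)$ with $s$ slightly above $\frac12-\frac2{p+1}$. This number is less than $-\sigma$, because $\sigma=\frac2p-\frac32$ and $p^2+p>2$. The exponent $(p+1)\alpha$ is close to $p-2\in(-1,0)$. Thus $\jb x^{-1}\le|x|^{(p+1)\alpha}$, and
$$
\iint|w||v|^{p+1}\lesssim\eta^{p+2}.
$$

Finally, at each time $F(w)\in H^1$ and $\nabla\Delta^{-1}v\in L^2$, so we may integrate by parts. By \eqref{sub1} with $s=s_1$, and \eqref{est:R},
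\begin{equation}\label{linear-term}
\begin{aligned}
\int\Big|\int F(w)\bar v\,dx\Big|dt&\lesssim\iint|w|^p|\nabla w||\nabla\Delta^{-1}v|\\
&\lesssim\eta^p\RR\,\|\nabla\Delta^{-1}v\|_{X^{-\gamma}}=o(\lambda^{2\sigma}).
\end{aligned}
\end{equation}
Inserting these bounds in \eqref{mass}, we get $\|P_{\le1}y\|_{L^\infty_tL^2_x}^2\lesssim C_1\lambda^{2\sigma}$.

\medskip
Together with \eqref{est:R}, this improves \eqref{boot} by a factor $2$, if $C_1$ is large and then $\lambda$ is small. By continuity, \eqref{boot} holds for all $t'<T$. Since $u=z_\lambda+v+w$, \eqref{transfer} and Lemma \ref{lem:str}(b) give
$$
\|u\|_{S(I)}\lesssim A+\eta+T^{1/q_0}\eta<\infty .\qedhere
$$
\end{proof}

\subsection{Global existence}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The hypotheses are invariant under scaling and complex conjugation. So it suffices to exclude $T^*=1$. We may assume that $a<1$ and $s\le0$. Choose $\kappa\in(4,4+2\gamma_0)$ so close to $4+2\gamma_0$ that $\theta=1-\frac2\kappa$ satisfies
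\begin{equation}\label{theta}
|s|\le\theta\sigma,\qquad \frac{\theta a}{1-a}\ge(1-\theta)\sigma .
\end{equation}
This is possible by the assumptions on $s$ and $a$, since $\theta\to\frac{1+\gamma_0}{2+\gamma_0}$. For large $L$, let
$$
N=L^\theta,\qquad \lambda=\frac NL,\qquad \rho=N^{\frac1{1-a}} .
$$
By Lemma \ref{lem:mult} and \eqref{theta},
$$
\|(1-\chi_{\le\rho})f\|_{H^{-\sigma}}\lesssim\rho^{-a}\le\lambda^\sigma,\qquad \|x\chi_{\le\rho}f\|_{H^{-\sigma}}\lesssim\rho^{1-a}=N .
$$
Hence we can fix $N_0$ such that $f_L=P_{>N_0}(\chi_{\le\rho}f)$ satisfies, for all large $L$,
$$
\|f_L\|_{\dot H^{-\sigma}}\le\delta_1,\qquad \|xf_L\|_{\dot H^{-\sigma}}\lesssim N .
$$
Here we used that $[x,P_{>N_0}]$ is a bounded multiplier supported in $|\xi|\sim N_0$. The remainder
$$
g_L=u_0-f_L=g+(1-\chi_{\le\rho})f+P_{\le N_0}(\chi_{\le\rho}f)
$$
obeys
$$
\|P_{\le L}g_L\|_2\lesssim L^{|s|}+L^\sigma\lambda^\sigma\lesssim N^\sigma,\qquad
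\|P_{>L}g_L\|_{\dot H^{-\sigma}}\lesssim L^{|s|-\sigma}+\lambda^\sigma\lesssim\lambda^\sigma .
$$

Let $z$ be the global solution with datum $f_L$. By Lemma \ref{lem:weights}, $\|z\|_{X^{-\sigma}}\lesssim1$ and $\|Jz\|_{X^{-\sigma}}\lesssim N$. We have $F(u)-F(z)=\AAA(u-z)$ with $|\AAA|\lesssim(|u|+|z|)^p$. Lemma \ref{lem:linear} on $[0,\frac12]$ gives
$$
(u-z)(\tfrac12)=h_1+h_2,\qquad \|h_1\|_2\lesssim N^\sigma,\quad\|h_2\|_{\dot H^{-\sigma}}\lesssim\lambda^\sigma,
$$
with constants independent of $L$.

Now replace $u$ by $L^{-2/p}u(L^{-2}t,L^{-1}x)$, and likewise $z$. The lifespan of $u$ becomes $T=L^2=\lambda^{-\kappa}$. The $L^2$ norm of $h_1$ is multiplied by $L^{-\sigma}$, and so becomes $O(\lambda^\sigma)$. The norm of $Jz$ is multiplied by $L$, and so becomes $O(\lambda T)$. The critical norms of $z$ and $h_2$ do not change. Thus Proposition \ref{prop:main} applies for large $L$, with $A$ independent of $L$. Its conclusion contradicts the blow-up criterion.
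\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
In cases (b) and (c), $u_0\in\dot H^{-\sigma}$ by the duals of the Sobolev and Hardy inequalities. Take $f=\chi_{\le\rho}u_0$ and $g=u_0-f$, with $\rho\ge1$ large. By Lemma \ref{lem:mult}, $\jb xf\in H^{-\sigma}$. In cases (a) and (c), the condition on $g$ is immediate.

In case (b), let $q=\frac{dp}2$, so that $\frac12-\frac1{q'}=\frac\sigma d$. By \eqref{strauss2}, $\|P_K\phi\|_{L^{q'}(|x|\ge1)}\lesssim K^{\sigma/d}\|\phi\|_2$ for radial $\phi$. By duality, $g\in H^s$ for every $s<-\frac\sigma d$, and in particular for $s=-\frac47\sigma$.
\end{proof}

\section{The proof of Theorem \ref{thm:2}}

The solution is global by Theorem \ref{thm:1}, with $a=1$ and $g=0$. By time reversal, we consider only $t\ge0$. Constants may now depend on $u$.

By Lemma \ref{lem:weights} and \eqref{transfer}, $Ju(t)\in L^2_{\rm loc}$ for almost every $t$. In case (ii), we also have, for almost every small $t>0$,
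\begin{equation}\label{JJ}
J\cdot Ju(t)=\KK u(t)-4t^2F(u(t)),\qquad \KK u(t)\in\dot H^{-\sigma}.
\end{equation}
We pick one such time and rescale it to $t=1$. In this section, $z$ denotes the \emph{free} solution
$$
z(t)=e^{i(t-1)\Delta}\big[(1-\chi)u(1)\big].
$$
By Lemma \ref{lem:mult}, $z,Jz\in X^{-\sigma}(\R)$. Lemma \ref{lem:far} with $b=1/t$ gives, for $t\ge1$, $|x|\ge t$ and $R\ge1$,
\begin{equation}\label{zdecay}
|z(t,x)|\lesssim t^{-\frac d2}\Big(\frac{|x|}t\Big)^{\sigma-\frac{d-1}2},\qquad \|z(t)\|_{L^2(B_{Rt})}\lesssim R^\sigma .
\end{equation}
The same bounds hold for $u$ on bounded time intervals. We write
$$
\sigma_1=\beta-p\sigma>\sigma,
$$
so that $|z|^p\lesssim t^{-dp/2}(|x|/t)^{-\sigma_1}$ for $|x|\ge t$.

\subsection{The uniform mass bound}

For $\lambda\ge2$ and $t\ge1$, let $y=u-z_\lambda$. Then
$$
\LL y=F(u)-e_\lambda,\qquad y(1)=\chi_{\le\lambda}u(1),\qquad \|y(1)\|_2\lesssim\lambda^\sigma .
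$$
Sum over dyadic values of $|x|/t$ in \eqref{zdecay}, and over dyadic time intervals in Lemma \ref{lem:cut}. Uniformly in $\lambda$, this gives
\begin{equation}\label{zl}
\begin{gathered}
\|z_\lambda(t)\|_\infty\lesssim t^{-\frac d2}\lambda^{\sigma-\frac{d-1}2},\qquad \big\||z_\lambda(t)|^{p+1}\big\|_2\lesssim t^{-\frac{dp}2},\\
\|e_\lambda\|_{L^1_tL^2_x([1,\infty)\times\R^d)}\lesssim1 .
\end{gathered}
\end{equation}
Note that $\frac{dp}2>1$. We have $\LL y=\AAA y+F(z_\lambda)-e_\lambda$ with $|\AAA|\lesssim(|u|+|z|)^p$. Hence $y\in X^0$ on compact intervals, by Lemma \ref{lem:linear}.

\begin{prop}\label{prop:mass}
If $\lambda$ is large enough, then $\sup_{t\ge1}\|y\|_{X^0([t,t+1])}<\infty$.
\end{prop}

\begin{proof}
Assume that $\|y(t)\|_2\le\eta:=C_1\lambda^\sigma$ on $[1,t']$. On $I\subset[1,t']$, \eqref{sub2} with $s=0$ and $\varepsilon=p\sigma$ gives
$$
\|y\|_{X^0(I)}\lesssim\eta+|I|^{\frac{p\sigma}2}\eta^p\|y\|_{X^0(I)} .
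$$
Therefore, for a small constant $c$,
\begin{equation}\label{localX}
\|y\|_{X^0(I)}\lesssim\eta\qquad\text{if }|I|\le\delta:=c\,\eta^{-2/\sigma}.
\end{equation}
Since $|\im(F(u)\bar y)|=|u|^p|\im(z_\lambda\bar y)|$, the mass identity and \eqref{zl} yield
$$
\|y(t)\|_2^2\lesssim\lambda^{2\sigma}+\eta+\int_1^{t'}\!\!\int|z_\lambda||y|^{p+1}\,dxdt .
$$
If $p<1$, then $|z_\lambda||y|^{p+1}\le|z_\lambda|^{p+1}|y|+|z_\lambda|^p|y|^2$. So the integral is $O(\eta+\lambda^{-p/2}\eta^2)$.

If $p>1$, then $d=3$. By \eqref{localX} and the usual Strichartz estimate in $L^q_tL^{p+1}_x$,
$$
\int_I\|y\|_{p+1}^{p+1}dt\lesssim\delta^{1-\frac{3(p-1)}4}\eta^{p+1}\qquad\text{if }|I|\le\delta .
$$
We sum this against $\|z_\lambda\|_\infty\lesssim t^{-3/2}\lambda^{\sigma-1}$, and use $\sigma+\frac32=\frac2p$. The integral is then at most a constant times
$$
\lambda^{\sigma-1}\delta^{-\frac{3(p-1)}4}\eta^{p+1}\le C(C_1)\,\lambda^{\sigma-1+2-\frac2p}\eta^2=C(C_1)\,\lambda^{-\frac12}\eta^2 .
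$$

In both cases, $\|y(t)\|_2\le\eta/2$ if $C_1$ is large and then $\lambda$ is large. By continuity, $\|y(t)\|_2\le\eta$ for all $t\ge1$. The claim follows from \eqref{localX}.
\end{proof}

From now on, $\lambda$ is fixed, and constants may depend on it.

\begin{proof}[Proof of Theorem \ref{thm:2}(i)]
By Lemma \ref{lem:mult}, $z_\lambda$ is bounded in $\dot H^{-\sigma}$. So $u=z_\lambda+y$ is bounded in $\dot H^{-\sigma}+L^2$, and
$$
\|P_{>M}u(t)\|_{\dot H^{-\sigma}}\lesssim M^{-\sigma}\qquad\text{for }M\le1 .
$$
Write $F(u)=F_1+F_2$ with $|F_1|\lesssim|z|^{p+1}$ and $|F_2|\lesssim|y|^{p+1}$. By \eqref{crit}, $F_1\in\NN^{-\sigma}([1,\infty))$. Let $\bar p=\min\{p,1\}$. By Proposition \ref{prop:mass}, the norm of $F_2$ in $L^1([1,t];L^{2/(1+\bar p)})$ is $O(t)$. Duhamel's formula and Bernstein's inequality give
$$
\|P_{\le M}u(t)\|_{\dot H^{-\sigma}}\lesssim1+tM^{\frac{d\bar p}2-\sigma}.
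$$
Choose $M=t^{-2/(d\bar p)}$. The resulting exponent $\frac{2\sigma}{d\bar p}$ is less than $\frac13$, because $d\bar p\ge3$.
\end{proof}

\subsection{The pseudo-conformal energy}

We now assume the hypotheses of (ii). For a function $h(t,x)$, $t\ge1$, define its transform $\tilde h$ by
$$
h(t,x)=t^{-\frac d2}e^{\frac{i|x|^2}{4t}}\,\tilde h(\tau,\zeta),\qquad \tau=-\frac1t\in[-1,0),\quad\zeta=\frac xt .
$$
This preserves the $L^2$ norm. It turns $J$ into $2i\nabla_\zeta$, and $t^2\LL$ into $i\partial_\tau+\Delta_\zeta$. Let $U,V,Z,W$ be the transforms of $u,z,z_\lambda,y$, and put $\omega(\tau)=|\tau|^{p\sigma}$. Then $V$ is a free solution, $Z=(1-\chi_{\le\lambda})V$, $U=Z+W$, and
\begin{equation}\label{eq:W}
i\partial_\tau W+\Delta W=\omega^{-1}F(U)-\EE,\qquad \EE=-2\nabla\chi_{\le\lambda}\cdot\nabla V-(\Delta\chi_{\le\lambda})V .
\end{equation}
By Proposition \ref{prop:mass} and \eqref{zl}, $\|W\|_2+\|F(Z)\|_2\lesssim1$.

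\begin{lem}\label{lem:k}
The function $k(\tau)=\big\|\jb\zeta^{-\sigma_1}(|V|+|\nabla V|+|\Delta V|)\big\|_2$ is in $L^2(-1,0)$, and
\begin{equation}\label{Ek}
\|\EE\|_{H^1}+\|\jb\zeta^{-\sigma_1}\partial_\tau Z\|_2\lesssim k .
\end{equation}
Moreover, $Jy\in X^0$ on compact subintervals of $[1,\infty)$.
\end{lem}

\begin{proof}
At $t=1$ we have
$$
J\cdot Jz=(1-\chi)\big(\KK u-4F(u)\big)-4i\nabla\chi\cdot Ju+4(\Delta\chi)u,
$$
by \eqref{JJ}. Also $(1-\chi)F(u(1))\in L^2$, by \eqref{zdecay} for $u$ and $\sigma_1>\sigma$. So each $h\in\{z,Jz,J\cdot Jz\}$ is a free solution with datum in $\dot H^{-\sigma}+L^2$. By Lemma \ref{lem:str}(c) and unitarity,
$$
\int_T^{2T}\|h(t)\|_{L^2(B_{Rt})}^2dt\lesssim TR^{2\sigma},\qquad R,T\ge1 .
$$
Summing over dyadic $R$ gives $\int_T^{2T}k^2dt\lesssim T$. Since $d\tau=t^{-2}dt$, we get $k\in L^2(-1,0)$. The bound \eqref{Ek} follows from $\partial_\tau Z=i(1-\chi_{\le\lambda})\Delta V$ and the interior elliptic estimate.

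On a compact interval, $Jy\in S\cap C_tH^{-\sigma}_x$ by Lemma \ref{lem:weights}, and $Jy(1)\in L^2$ by the choice of the time $1$. By \eqref{chain},
$$
\LL Jy=\AAA Jy+\AAA Jz_\lambda-Je_\lambda,\qquad|\AAA|\lesssim|u|^p .
$$
On the support of $z_\lambda$ we have $|u|^p\lesssim|\zeta|^{-\sigma_1}$, locally uniformly in time. Hence the $L^2$ norms of the last two terms are $O(k)$, locally in time. Lemma \ref{lem:linear} now gives $Jy\in X^0$.
\end{proof}

\begin{prop}\label{prop:energy}
We have $\sup_{-1\le\tau<0}\|W(\tau)\|_{p+2}<\infty$.
\end{prop}

\begin{proof}
Let $\Phi(U)=\frac1{p+2}|U|^{p+2}$, and define
$$
\HH(\tau)=\frac\omega2\|\nabla W\|_2^2+\int\big(\Phi(Z+W)-\Phi(Z)\big)\,d\zeta .
$$
The integrand lies between $c|W|^{p+2}-C|Z|^{p+1}|W|$ and $C|W|^{p+2}+C|Z|^{p+1}|W|$. So $\HH$ is finite, and for a large constant $C_0$,
\begin{equation}\label{coer}
\HH+C_0\gtrsim1+\omega\|\nabla W\|_2^2+\|W\|_{p+2}^{p+2}.
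\end{equation}
The functions $Z$ and $\EE$ are supported in $|\zeta|\ge1$. There, \eqref{zdecay} and \eqref{strauss} give
\begin{equation}\label{ptw}
|Z|^p+|W|^p\lesssim|\zeta|^{-\sigma_1}\big(1+\|\nabla W\|_2^{p/2}\big).
\end{equation}

Let $(\cdot,\cdot)$ be the real $L^2$ pairing. By \eqref{eq:W}, $F(U)-\omega\Delta W=\omega(i\partial_\tau W+\EE)$. Consequently,
\begin{equation}\label{dH}
\HH'=\frac{\omega'}2\|\nabla W\|_2^2-\omega(\nabla\EE,i\nabla W)-(\EE,iF(U))+\big(F(U)-F(Z),\partial_\tau Z\big).
\end{equation}

To justify \eqref{dH}, we work on a compact interval. Since $y,Jy\in X^0$, the usual Strichartz and Sobolev inequalities give $W,\nabla W\in L^2_{\tau,\zeta}\cap L^{p+2}_{\tau,\zeta}$ and $W\in L^{2p+2}_{\tau,\zeta}$. Differentiate $\HH$ with $W_n=P_{\le n}W$ in place of $W$. This produces terms converging to those in \eqref{dH}, and the additional term
$$
\big(Q_n,\ i\Delta W_n-iP_{\le n}(\omega^{-1}F(U)-\EE)\big),\qquad Q_n=F(Z+W_n)-P_{\le n}F(U).
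$$
The bound \eqref{ptw} holds uniformly for $W_n$. Hence, by dominated convergence along a subsequence, $Q_n\to0$ in $L^2_{\tau,\zeta}$ and $\nabla Q_n\to0$ in $L^2_{\tau,\zeta}+L^{(p+2)'}_{\tau,\zeta}$. So the time integral of the additional term tends to zero.

The first term in \eqref{dH} is nonpositive, since $\omega'<0$. For the others, we use \eqref{Ek}, \eqref{ptw}, the bound $|F(U)-F(Z)|\lesssim(|Z|^p+|W|^p)|W|$, and $\|W\|_2\lesssim1$. With \eqref{coer}, this gives
$$
\HH'\le Ck\big(1+\omega\|\nabla W\|_2+\|\nabla W\|_2^{p/2}\big)\le Ck\,\omega^{-\frac p4}(\HH+C_0).
$$
Both $k$ and $\omega^{-p/4}=|\tau|^{-p^2\sigma/4}$ are in $L^2(-1,0)$. By Gronwall's inequality, $\HH$ is bounded above. The proposition follows from \eqref{coer}.
\end{proof}

\subsection{Scattering}

\begin{proof}[Proof of Theorem \ref{thm:2}(ii)]
By Proposition \ref{prop:energy},
$$
\|y(t)\|_{p+2}\lesssim t^{-s_*},\qquad s_*=\frac{dp}{2(p+2)}=\frac{2-p\sigma}{p+2}.
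$$
Define $q$ by
$$
\frac2q=s_*-\sigma=\frac{2\big(1-(p+1)\sigma\big)}{p+2}.
$$
By \eqref{num}, $2<q<\infty$. The triple $(q,p+2,\sigma)$ has weight exponent $0$. It is admissible, because
$$
\frac12-\frac1q-\frac1{p+2}=\frac{s_*}d-\frac{s_*-\sigma}2<\sigma,\qquad \sigma+\frac2q=s_*<\frac d2 .
$$
Moreover,
$$
(p+1)s_*-\frac1{q'}=\frac{(p+1)\big(1-(p+1)\sigma\big)}{p+2}>0 .
$$
Hence $|y|^{p+1}\in L^{q'}_tL^{(p+2)'}_x\subset\NN^{-\sigma}$ on $[1,\infty)$. The same inclusion in $\NN^{-\sigma}$ holds for $|z|^{p+1}$, by \eqref{crit}. Therefore $F(u)\in\NN^{-\sigma}([1,\infty))$. By Lemma \ref{lem:X} and the comment after it, $u\in X^{-\sigma}([1,\infty))$, and $e^{-it\Delta}u(t)$ converges in $\dot H^{-\sigma}$ as $t\to+\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDSW} M. Beceanu, Q. Deng, A. Soffer and Y. Wu, \emph{Large global solutions for nonlinear Schr\"odinger equations I, mass-subcritical cases}, Adv. Math. (2021); arXiv:1809.09831.

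\bibitem{Bo} J. Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Int. Math. Res. Not. (1998), 253--283.

\bibitem{CSSWZ} M. Chen, J. Shen, Q. Su, Y. Wu and Z. Zhao, \emph{Scattering for the radial defocusing cubic Schr\"odinger equation in $\dot H^{1/2}(\R^3)$}, arXiv:2612.50887.

\bibitem{CCT} M. Christ, J. Colliander and T. Tao, \emph{Ill-posedness for nonlinear Schr\"odinger and wave equations}, arXiv:math/0311048.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation}, Math. Res. Lett. 9 (2002), 659--682.

\bibitem{Do} B. Dodson, \emph{Global well-posedness and scattering for nonlinear Schr\"odinger equations with algebraic nonlinearity when $d=2,3$, $u_0$ radial}, arXiv:1405.0218.

\bibitem{GW} Z. Guo and Y. Wang, \emph{Improved Strichartz estimates for a class of dispersive equations in the radial case and their applications to nonlinear Schr\"odinger and wave equations}, J. Anal. Math. 124 (2014), 1--38.

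\bibitem{HHK} M. Hadac, S. Herr and H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 917--941.

\bibitem{Hi} K. Hidano, \emph{Nonlinear Schr\"odinger equations with radially symmetric data of critical regularity}, Funkcial. Ekvac. 51 (2008), 135--147.

\bibitem{KPV} C. Kenig, G. Ponce and L. Vega, \emph{Small solutions to nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993), 255--288.

\bibitem{KMMV} R. Killip, S. Masaki, J. Murphy and M. Visan, \emph{The radial mass-subcritical NLS in negative order Sobolev spaces}, Discrete Contin. Dyn. Syst. 39 (2019), 553--583.

\bibitem{SW1} J. Shen and Y. Wu, \emph{Scattering for defocusing mass sub-critical NLS}, arXiv:2310.14688.

\bibitem{SW2} J. Shen and Y. Wu, \emph{Global well-posedness for the defocusing 3D quadratic NLS in the sharp critical space}, preprint.

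\bibitem{St} W. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. 55 (1977), 149--162.

\bibitem{Ts85} Y. Tsutsumi, \emph{Scattering problem for nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 43 (1985), 321--347.

\bibitem{Ts87} Y. Tsutsumi, \emph{$L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups}, Funkcial. Ekvac. 30 (1987), 115--125.

\bibitem{TY} Y. Tsutsumi and K. Yajima, \emph{The asymptotic behavior of nonlinear Schr\"odinger equations}, Bull. Amer. Math. Soc. 11 (1984), 186--188.

\bibitem{VV} A. Vargas and L. Vega, \emph{Global wellposedness for 1D non-linear Schr\"odinger equation for data with an infinite $L^2$ norm}, J. Math. Pures Appl. 80 (2001), 1029--1044.

\end{thebibliography}

\end{document}
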